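\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\runin}[1]{\medskip\textit{#1.}\ }

\title{\textbf{Intergenerational Insurance in the Long Run}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When does an optimal scheme of voluntary transfers between generations forget its past? Lancia, Russo and Worrall (2024) state that it does if shocks are i.i.d.\ and the young are poor enough in some state. This paper finds the exact condition, for stationary ergodic shocks and general concave utility. The planner's discount factor has an explicit critical value. Above it, promises are reset with positive frequency and the optimum converges to a unique invariant distribution. At or below it, debt converges to its limit and the gains over autarky vanish. The second outcome occurs under the assumptions of Lancia, Russo and Worrall, so their convergence result requires a correction. With finitely many states, the paper also determines the behavior at the critical value and the power law of debt near its limit.

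\medskip
\noindent\textbf{JEL Codes}: C61; D64; E21; H55; H63.
\end{abstract}

\section{Introduction}

Public pensions and public debt spread the cost of a shock over several generations, provided that each new generation honors what it inherits. A generation that is asked to pay more must be promised more, and that promise falls on its successor. If promises are wound down from time to time, the arrangement continues to benefit those who join it. If they keep accumulating, later generations gain nothing from it.

Lancia, Russo and Worrall (2024), hereafter LRW, study this problem in an overlapping generations economy with a participation constraint for every generation. Their central result, Proposition~5, states that the optimal promise is periodically \emph{reset} and converges to a unique nondegenerate invariant distribution.\footnote{Numbering follows the accepted manuscript, arXiv:2404.10090. Their exposition uses logarithmic utility. Their Remark~4, which draws on Lancia, Russo and Worrall (2020), extends the statement to other preferences.} They assume that shocks are i.i.d.\ with finitely many values and that in some state the first best asks nothing of the young (their Assumption~3).

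This paper replaces these assumptions with a necessary and sufficient condition. Shocks may be persistent, continuous and unbounded, and the young may be called on to pay in every state. Consider the allocation in which transfers are as large as participation allows, the \emph{debt limit}. Let $\delta^c$ be the geometric mean, in that allocation, of the discounted marginal utility of the old relative to the marginal utility of the young. The main result (Proposition~\ref{prop:main}) is that
\[
\text{promises are reset with positive frequency}\quad\Longleftrightarrow\quad \delta>\delta^c,
\]
where $\delta$ is the planner's discount factor. If $\delta>\delta^c$, every optimal path merges in finite time with a single stationary path. If $\delta\le\delta^c$, debt converges to its limit and lifetime utility converges to its autarky level.

Two observations drive the result. First, the logarithm of a generation's Pareto weight evolves like the waiting time in a queue (Lemma~\ref{lem:policy}). When the weight is large, debt is near its limit and the mean increment is close to $\log(\delta^c/\delta)$. Second, whenever debt is below its limit, some current or future generation must be strictly better off than in autarky, since otherwise the planner would move to the limit at once (Lemma~\ref{lem:space}). That generation's constraint is slack, so the promise is reset. No state of special poverty is needed.

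The condition also shows that Proposition~5 of LRW is false on part of its stated range. Take the endowments of their Example~1, with a common discount factor for agents and planner. Their Assumptions~1--4 hold whenever this factor exceeds $3/5$. Yet if it is below $2\log(6/5)/\log(175/108)\approx0.755$, there are only finitely many resets and debt converges to its limit almost surely (Section~\ref{sec:example}).

More can be said when shocks follow a finite Markov chain. Above the threshold, convergence is geometric. At the threshold, apart from a degenerate case, resets never stop although their frequency is zero (Proposition~\ref{prop:finite}). When the invariant distribution comes arbitrarily close to the debt limit, it typically does so with a power law, whose exponent is computed in Proposition~\ref{prop:tail}.

\runin{Literature}
The model, the notion of resetting and the interpretation of transfers as debt are due to LRW. We know of no later extension or correction of their convergence result. Foss, Shneer, Thomas and Worrall (2018) prove convergence for monotone recursions with regenerative shocks, including the limited commitment model of Thomas and Worrall (1988) and Kocherlakota (1996). They require a compact state space and a mixing condition, which fails here because the debt limit is absorbing. In a private information economy, Farhi and Werning (2007) show that immiseration disappears once the planner is more patient than the agents. Here the threshold depends on endowments and can lie on either side of the agents' discount factor.

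Methodologically, Pareto weights serve as the state variable, as in Marcet and Marimon (2019). They are constructed by iterating on first-order conditions, as in Coleman (1990), starting from a relaxed problem, as in Thomas and Worrall (1994). The probabilistic tools are the recursion of Lindley (1952), the backward construction of Loynes (1962), renovating events (Borovkov and Foss 1992), the logarithmic test function of Lamperti (1960) and Cram\'er--Lundberg martingales (Asmussen 2003). The contribution is to bring the planner's problem within reach of these tools and to identify the threshold.

\runin{Plan of Paper}
Section~\ref{sec:model} describes the economy and Section~\ref{sec:bench} defines the first best and the debt limit. Section~\ref{sec:opt} derives the optimal weights. Section~\ref{sec:conv} contains the main result. Section~\ref{sec:debt} treats finitely many states and Section~\ref{sec:example} gives the counterexample. Section~\ref{sec:conc} concludes. Proofs are in the Appendix.

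\section{The Model}\label{sec:model}

At each date $t=0,1,\ldots$ there is one young and one old agent. The state $s_t$ is a Markov chain on a standard Borel space $\cS$ with transition kernel $\pi$ and invariant probability $\varpi$. Any stationary process fits this description if $s_t$ is taken to be its history. The endowments of the young and the old are measurable functions $w^y(s),w^o(s)>0$. Utility $u$ is twice continuously differentiable on $(0,\infty)$, with $u'>0>u''$ and $u'(0+)=\infty$, and $u(0)=u(0+)\ge-\infty$.

A transfer $\tau\in[0,w^y(s)]$ from the young to the old has utility cost and benefit
\[
A(s,\tau)=u(w^y(s))-u(w^y(s)-\tau),\qquad B(s,\tau)=u(w^o(s)+\tau)-u(w^o(s)).
\]
A \emph{rule} specifies a transfer $\tau_t$ as a measurable function of $(s_0,\ldots,s_t)$. Write $A_t=A(s_t,\tau_t)$ and $B_t=B(s_t,\tau_t)$. The \emph{rent} of generation $t$, its lifetime gain over autarky, is
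\[
U_t=-A_t+\beta\,\E_t[G(s_{t+1})B_{t+1}],
\]
where $\beta\in(0,1]$. The measurable function $G>0$ allows for growth. Without growth, $G\equiv1$. With constant relative risk aversion $\alpha$ and growth factor $\gamma(s)$, endowments are shares of output and $G=\gamma^{1-\alpha}$. Thus $G\equiv1$ also under logarithmic utility. The planner has discount factor $\delta\in(0,1)$. Set $D_0=1$ and $D_t=\delta^tG(s_1)\cdots G(s_t)$.

\begin{definition}
A rule is \emph{sustainable} if $U_t\ge0$ almost surely for every $t$. Given $s_0$ and an initial weight $z_{-1}\ge0$, a sustainable rule is \emph{optimal} if, among sustainable rules, it maximizes
\begin{equation}\label{eq:W}
W=\frac{\beta}{\delta}e^{z_{-1}}B_0+\E\sum_{t\ge0}D_tU_t .
\end{equation}
\end{definition}

The objective of LRW is the case $z_{-1}=0$. A positive $z_{-1}$ represents an inherited promise to the initial old (Remark~\ref{rem:target}).

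\runin{Preliminaries}
Define
\[
\ell(s,\tau)=\log\frac{\beta u'(w^o(s)+\tau)}{\delta u'(w^y(s)-\tau)},\qquad
H(s)=\E_s\sum_{t\ge0}D_tB(s_t,w^y(s_t)).
\]
The function $\ell(s,\cdot)$ decreases strictly and continuously to $\ell(s,w^y(s))=-\infty$. Write $a^+=\max\{a,0\}$. Two assumptions are maintained throughout.

\begin{assumption}\label{ass:erg}
(i) The invariant probability $\varpi$ is ergodic. (ii) The function $H$ is finite, and $H$ and $\ell(\cdot,0)^+$ are $\varpi$-integrable.
\end{assumption}

\begin{assumption}\label{ass:trade}
With $s_0$ drawn from $\varpi$, some sustainable rule makes a positive transfer with positive probability.
\end{assumption}

Assumption~\ref{ass:erg}(ii) is automatic if $\cS$ is finite and $G\equiv1$. With logarithmic utility and endowments measured as shares, it amounts to integrability of $\log w^o$, after discarding a null set of states. Assumption~\ref{ass:trade} excludes only the case in which autarky is the sole sustainable rule. It follows from the usual dominant root condition (Aiyagari and Peled 1991; LRW, Proposition~2).

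\section{Two Benchmarks}\label{sec:bench}

\runin{First Best}
For $a\in\mathbb R$, let $T(s,a)$ maximize $(\beta/\delta)e^aB(s,\tau)-A(s,\tau)$ over $\tau\in[0,w^y(s)]$. Then $T(s,a)=0$ if $a+\ell(s,0)\le0$, and otherwise $T(s,a)$ solves $a+\ell(s,\tau)=0$. It is continuous and nondecreasing in $a$ and is strictly less than $w^y(s)$. A planner with $z_{-1}=0$ who could compel the young would choose the \emph{first best}, $\tau_t=T(s_t,0)$.

\runin{Debt Limit}
The opposite benchmark takes as much from the young as they will accept.

\begin{lemma}\label{lem:limit}
(i) There is a measurable function $\bar\tau$ such that every sustainable rule satisfies $\tau_t\le\bar\tau(s_t)$ almost surely, and
\begin{equation}\label{eq:limit}
\bar\tau(s)=\max\{\tau\le w^y(s):A(s,\tau)\le\bar P(s)\},\qquad \bar P(s)=\beta\,\E_s[G(s_1)\bar B(s_1)],
\end{equation}
where $\bar B(s)=B(s,\bar\tau(s))$. (ii) $\bar\tau>0$ $\varpi$-almost everywhere. (iii) If $G\equiv1$, then the number $\delta^c$ defined in \eqref{eq:crit} is less than one.
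\end{lemma}

The rule $\tau_t=\bar\tau(s_t)$ is sustainable by \eqref{eq:limit}, and it does not depend on $\delta$. The \emph{critical discount factor} is
\begin{equation}\label{eq:crit}
\delta^c=\beta\exp\int\log\frac{u'(w^o+\bar\tau)}{u'(w^y-\bar\tau)}\,d\varpi\;\in[0,\infty).
\end{equation}
Without growth, it is the geometric mean of the stochastic discount factor at the debt limit. Let
\[
\xi(s)=\ell(s,\bar\tau(s)),\qquad \Delta=\int\xi\,d\varpi=\log(\delta^c/\delta),\qquad S_t=\sum_{j=0}^t\xi(s_j).
\]
The integral is well defined in $[-\infty,\infty)$ because $\xi\le\ell(\cdot,0)$.

\section{Optimal Pareto Weights}\label{sec:opt}

The planner gives generation $t$ the weight $e^{z_t}$, where $e^{z_t}-1$ is the multiplier on its participation constraint. The state of the economy is $x_t=(s_t,z_{t-1})$.

\begin{lemma}\label{lem:policy}
There is a measurable function $F:\cS\times[0,\infty)\to[0,\infty)$ with the following properties, where
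\[
f(s,z)=T(s,z-F(s,z)),\qquad P(s,z)=\beta\,\E_s[G(s_1)B(s_1,f(s_1,z))].
\]
\begin{enumerate}
\item[(i)] $F$, $f$ and $P$ are continuous and nondecreasing in $z$, and $f(s,z)\le\bar\tau(s)$.
\item[(ii)] $F(s,z)=\big(z+\ell(s,f(s,z))\big)^+$. If $f(s,z)>0$, then $F(s,z)=z+\ell(s,f(s,z))$.
\item[(iii)] The function $R(s,z)=P(s,F(s,z))-A(s,f(s,z))$ equals $\big(P(s,0)-A(s,T(s,z))\big)^+$. If $R(s,z)>0$, then $F(s,z)=0$.
\item[(iv)] The unique optimal rule is $\tau_t=f(x_t)$, with $z_t=F(x_t)$. Its rents are $U_t=R(x_t)$.
\end{enumerate}
\end{lemma}

We say that there is a \emph{reset} at date $t$ if $U_t>0$. Then $z_t=0$, so later transfers do not depend on the weight inherited at $t$. Part~(ii) is the queueing recursion, with an increment that depends on the current transfer. To control that increment, define the \emph{fiscal space}
\[
g(s,z)=\bar B(s)-B(s,f(s,z))\ge0,\qquad g_t=g(x_t).
\]
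It is the gap between the largest sustainable utility of the old and their actual utility.

\begin{lemma}\label{lem:space}
Let $x=(s,z)$.
\begin{enumerate}
\item[(i)] $g(x)\le(\delta/\beta)e^{-z}\,\E_x\sum_{t\ge0}D_tU_t\le e^{-z}H(s)$. Hence $f(s,z)\uparrow\bar\tau(s)$ as $z\to\infty$.
\item[(ii)] If $\bar\tau(s)<w^y(s)$, then
$R(x)+\beta\,\E_x[G(s_1)g(x_1)]\le(\beta/\delta)e^{-\xi(s)}g(x)$.
In particular, the set $\{g=0\}$ is absorbing.
\item[(iii)] Let $\xi_K(s)=\ell(s,f(s,K))$ for $K\ge0$. Then $\xi_K\downarrow\xi$ as $K\to\infty$, and
\begin{equation}\label{eq:sandwich}
(z+\xi(s))^+\le F(s,z)\le K+\big((z-K)^++\xi_K(s)\big)^+ .
\end{equation}
\end{enumerate}
\end{lemma}

Part~(i) says that fiscal space must be backed by rents. Part~(iii) places the weight between two queues with exogenous increments, whose drifts are $\Delta$ and a number arbitrarily close to $\Delta$.

\begin{remark}\label{rem:target}
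LRW impose a target utility for the initial old. If the target is below the largest sustainable utility, Lemmas~\ref{lem:policy}(i) and~\ref{lem:space}(i) give a smallest $z_{-1}\ge0$ at which it is met. Either $z_{-1}=0$ or the target is met exactly, so the corresponding rule solves their problem. Their state variable, the endowment state together with the utility of the old, is a function of $x_t$.
\end{remark}

\section{Convergence}\label{sec:conv}

In this section $s_0$ is drawn from $\varpi$ and the shocks are extended to a stationary sequence $(s_t)_{t\in\mathbb Z}$. The initial weight $z_{-1}\ge0$ is arbitrary.

\begin{proposition}\label{prop:main}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose $\delta>\delta^c$. There is a stationary process $\hat z_t$, a function of the shocks up to $t$, such that almost surely, for every $z_{-1}$, $z_t=\hat z_t$ for all large $t$. The frequency of resets converges almost surely to a positive constant. The law $\phi$ of $(s_t,\hat z_{t-1})$ is the only invariant distribution of $x_t$ with marginal $\varpi$, and $\phi(g>0)=1$. The law of $x_t$ converges to $\phi$ in total variation. This convergence also holds from any fixed $s_0$ from which the law of $s_t$ converges to $\varpi$ in total variation.
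\item[(ii)] Suppose $\delta\le\delta^c$. The frequency of resets converges almost surely to zero, and $\E g_t\to0$ and $\E U_t\to0$.
\item[(iii)] Suppose $\delta<\delta^c$. Almost surely there are finitely many resets, $z_t/t\to\Delta$, and $\limsup_t t^{-1}\log g_t\le-\Delta$.
\end{enumerate}
\end{proposition}

Part~(i) is the conclusion that LRW sought, and Part~(ii) shows that it holds in no other case. By Lemma~\ref{lem:limit}(iii), when $G\equiv1$ a sufficiently patient planner is always in case~(i), however rich the young are in their worst state.

To see why $\delta^c$ is the threshold, suppose debt is near its limit. In states with $\xi(s)<0$, the planner would like to tax the young less, and the weight falls. In states with $\xi(s)>0$, the planner would like to tax them more, and the weight rises. The long run depends on the average of these movements. A state in which the young are very poor makes a reset possible from any debt below the limit, but it need not make a reset certain.

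\section{Debt with Finitely Many States}\label{sec:debt}

In this section $\cS$ is finite and $\pi$ is irreducible and aperiodic. All statements then hold from every initial state. Let $\Pi$ be the transition kernel of $x_t$. A \emph{cycle} is a closed path of states with positive transition probabilities. It is positive, negative or null according to the sum of $\xi$ along it.

\begin{proposition}\label{prop:finite}
(i) Suppose $\delta>\delta^c$. Then $\phi$ is carried by a countable communicating set $E$, and $\phi(x)$ is the reciprocal of the mean return time to $x\in E$. There are constants $C,k>0$ and $\rho<1$ such that
\[
\|\Pi^t((s,z),\cdot)-\phi\|_{TV}\le Ce^{kz}\rho^t .
\]
If all transition probabilities are positive and the first best is not sustainable, then the transfer takes infinitely many values on $E$.

(ii) Suppose $\delta=\delta^c$. If every cycle is null, then $g_t\to0$ almost surely. Otherwise, almost surely there are infinitely many resets and $\limsup_tg_t>0$. In that case, $z_t/\sqrt t$ converges in law to the absolute value of a centered normal variable with positive variance.
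\end{proposition}

The last claim of Part~(i) strengthens the bound $|E|>|\cS|$ in LRW. In the nondegenerate case of Part~(ii), debt converges to its limit in probability but not almost surely.

\runin{Distance to the Debt Limit}
Assume $\delta^c>0$, which is automatic if $u(0)=-\infty$. Let $M(k)$ and $N(k)$ be the Perron roots of the matrices
\[
\big[e^{k\xi(s)}\pi(s,r)\big]_{s,r}\qquad\text{and}\qquad\big[\delta e^{(1-k)\xi(s)}\pi(s,r)G(r)\big]_{s,r}.
\]
Write $a\asymp b$ if $a/b$ is bounded above and away from zero.

\begin{proposition}\label{prop:tail}
(i) If no cycle is negative, then $g(s,z)=0$ for all large $z$. Otherwise $N(\kappa)=1$ has a unique root $\kappa>1$, and $g(s,z)\asymp e^{-\kappa z}$.

(ii) Suppose $\delta>\delta^c$. If every cycle is negative, then $g$ is bounded away from zero on $E$. If some cycle is positive, then $M(\theta)=1$ has a unique root $\theta>0$, and
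\[
\phi(g\le\varepsilon)\asymp\varepsilon^{\theta/\kappa}\qquad\text{as }\varepsilon\downarrow0 .
\]

(iii) Suppose $\delta<\delta^c$. If no cycle is negative, the debt limit is almost surely reached in finite time. Otherwise it is never reached, and $t^{-1}\log g_t\to-\kappa\Delta$ almost surely.
\end{proposition}

\runin{The Logarithmic Economy}
In the economy of LRW, $u=\log$, $w^y(s)=s$, $w^o(s)=1-s$, and the share $s_t$ is i.i.d.\ on $s(1)<\cdots<s(I)$ with $I\ge2$. Debt is $d_t=\tau_t/s_t$. Since $\bar P$ is constant, \eqref{eq:limit} gives $\bar\tau(s)=s\,d_{\max}$, where $d_{\max}$ is the largest root of the strictly concave function
\begin{equation}\label{eq:Psi}
\Psi(d)=\log(1-d)+\beta\,\E\log\Big(1+\frac{s}{1-s}\,d\Big).
\end{equation}
Assumption~\ref{ass:trade} is then $\beta\,\E[s/(1-s)]>1$, and $g_t\asymp d_{\max}-d_t$. Let
\[
\bar m(s)=\frac{\beta s(1-d_{\max})}{1-s(1-d_{\max})},\qquad\text{so that}\qquad \xi(s)=\log\frac{\bar m(s)}{\delta}.
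\]
Every single state is a cycle, and the preceding results specialize as follows.

\begin{corollary}\label{cor:log}
In the logarithmic economy, $\delta^c=\exp\E\log\bar m(s)$. Starting below the debt limit, the convergence result of LRW holds if and only if $\delta>\delta^c$. The exponents solve $\E(\bar m/\delta)^\theta=1$ and $\delta\,\E(\bar m/\delta)^{1-\kappa}=1$, and debt behaves as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Discount factor & Long-run debt\\
\midrule
$\delta>\bar m(s(I))$ & stationary and bounded away from $d_{\max}$\\
$\delta^c<\delta<\bar m(s(I))$ & stationary, with $\phi(d_{\max}-d\le\varepsilon)\asymp\varepsilon^{\theta/\kappa}$\\
$\delta=\delta^c$ & tends to $d_{\max}$ in probability, with infinitely many resets\\
$\bar m(s(1))<\delta<\delta^c$ & tends to $d_{\max}$ at exponential rate $\kappa\Delta$\\
$\delta\le\bar m(s(1))$ & equals $d_{\max}$ after finitely many periods\\
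\bottomrule
\end{tabular}
\end{center}
\end{corollary}

The proof in LRW requires a single number $k$ such that $k$ consecutive occurrences of $s(1)$ reset the promise from every starting point. By \eqref{eq:sandwich}, a reset from weight $z$ takes at least $z/|\xi(s(1))|$ such periods, so no single $k$ works. Their argument is valid, for initial debt below the limit, in the first row of the table. There the first-best debt lies below $d_{\max}$ in every state and the weight stays bounded. In the second row their conclusion is correct but needs a different proof. In the remaining rows it fails.

\section{Two-State Example}\label{sec:example}

Take the endowments of Example~1 in LRW. The share of the young is $1/2$ or $7/10$ with equal probability, there is no growth, and $\beta=\delta$. Their four assumptions hold for every $\beta\in(3/5,1)$:
\begin{enumerate}
\item The shocks are i.i.d.
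\item $\beta\,\E[s/(1-s)]=5\beta/3>1$.
\item $s(1)=1/2=\delta/(\beta+\delta)$.
\item The first best is not sustainable, since it gives the rich young the rent
\[
\log\tfrac57+\tfrac\beta2\log\tfrac53\le\tfrac12\log\tfrac{125}{147}<0 .
\]
\end{enumerate}

At the debt limit the young consume $c_i=s(i)(1-d_{\max})$. Therefore
\[
\Delta=\tfrac12\log\frac{c_1c_2}{(1-c_1)(1-c_2)},
\]
which has the sign of $c_1+c_2-1=\frac65(\frac16-d_{\max})$. By concavity of $\Psi$, this is opposite to the sign of
\[
\Psi(1/6)=\log\tfrac56+\tfrac\beta2\log\tfrac{175}{108}.
\]
Hence $\delta>\delta^c$ if and only if
\[
\beta>\beta^c=\frac{2\log(6/5)}{\log(175/108)}\approx0.755 .
\]

For $\beta\in(3/5,\beta^c)$, Proposition~\ref{prop:main}(iii) shows that debt converges to $d_{\max}$ almost surely. For instance, $\beta=2/3$ is in this range because $175/108<(6/5)^3$. Every state below the debt limit is then transient, including the regeneration point used by LRW. The only invariant distribution lies at the debt limit, has two support points and displays no history dependence. This contradicts their Proposition~5.

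The first row of Corollary~\ref{cor:log} applies when $d_{\max}>2/7$, that is, when $\beta>2\log(7/5)/\log(15/7)\approx0.883$. The value $\beta=\exp(-1/75)$ used by LRW is in this range, so their baseline example is unaffected. For $\beta$ between $\beta^c$ and this second bound, the invariant distribution has a power-law tail.

\section{Conclusion}\label{sec:conc}

One number, computed from the debt limit without solving the planner's problem, decides the long run of optimal intergenerational insurance. A planner more patient than $\delta^c$ winds promises down again and again, and a positive fraction of generations gains from the arrangement. A planner who is no more patient than $\delta^c$ lets debt converge to its limit.

Two questions remain. At $\delta=\delta^c$ with infinitely many states, the frequency of resets is zero, but we have not determined when their number is finite. Also, with lives longer than two periods the state is a vector of weights, and the scalar comparison used here does not apply directly.

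\appendix
\section*{Appendix (Proofs)}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
(i) Let $\tau^0=w^y$, and let $\tau^{n+1}(s)$ be the largest $\tau\le w^y(s)$ with $A(s,\tau)\le\beta\,\E_s[G(s_1)B(s_1,\tau^n(s_1))]$. The sequence decreases. Its limit $\bar\tau$ satisfies \eqref{eq:limit} by dominated convergence, since $H$ is finite. By induction on $n$, every sustainable rule satisfies $\tau_t\le\tau^n(s_t)$ for all $t$.

(ii) If $\bar\tau(s)=0$, then $\bar P(s)=0$, so $\bar\tau(s_1)=0$ almost surely. Thus $\{\bar\tau=0\}$ is absorbing and has $\varpi$-measure zero or one. Assumption~\ref{ass:trade} excludes one.

(iii) For any $G$, if $\bar\tau(s)<w^y(s)$, then $\bar P(s)=A(s,\bar\tau(s))$. Convexity of $A$ and concavity of $B$ give, for $\tau\le\bar\tau(s)$,
\begin{equation}\label{eq:tangent}
\bar P(s)-A(s,\tau)\le u'(w^y-\bar\tau)(\bar\tau-\tau)\le\frac\beta\delta e^{-\xi(s)}\big(\bar B(s)-B(s,\tau)\big),
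\end{equation}
strictly if $\tau<\bar\tau(s)$. Taking $\tau=0$ gives
\begin{equation}\label{eq:strict}
\delta e^{\xi(s)}\,\E_s[G(s_1)\bar B(s_1)]<\bar B(s)\qquad\text{if }0<\bar\tau(s)<w^y(s).
\end{equation}
Now let $G\equiv1$ and $\delta^c>0$, so that \eqref{eq:strict} holds almost everywhere. The stationary variables $X_t=\delta e^{\xi(s_t)}\bar B(s_{t+1})/\bar B(s_t)$ have mean below one, so $\E\log X_0<0$. By the ergodic theorem, $n^{-1}\sum_{t<n}\log X_t\to\E\log X_0$. The same average converges in probability to $\log\delta+\Delta=\log\delta^c$, because the terms in $\bar B$ telescope. Hence $\delta^c<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:policy}]
\emph{Construction.} Let $\mathcal P$ be the set of measurable functions $P(s,z)$, continuous and nondecreasing in $z\ge0$, with $0\le P(s,z)\le\bar P(s)$. For $P\in\mathcal P$, define
\[
F_P(s,z)=\min\{z'\ge0:A(s,T(s,z-z'))\le P(s,z')\},\qquad f_P(s,z)=T(s,z-F_P(s,z)).
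\]
The admissible $z'$ form a closed half-line, which contains $(z+\ell(s,0))^+$ because the transfer is zero there. Thus $F_P$ is well defined and measurable. If $z'$ is admissible for $z$, then it is admissible for every smaller $z$, and $z'+a$ is admissible for $z+a$ when $a>0$. Therefore both $F_P$ and $z-F_P$ are nondecreasing in $z$, and hence 1-Lipschitz. It follows that $f_P$ is continuous and nondecreasing, and $f_P\le\bar\tau$ by \eqref{eq:limit}.

If $F_P>0$, the defining inequality holds with equality at $z'=F_P$, by continuity. Also, $F_P=0$ exactly when $A(s,T(s,z))\le P(s,0)$. This proves (iii) for $F_P$. If $f_P>0$, then $F_P=z+\ell(s,f_P)$ by the definition of $T$. If $f_P=0$, then $F_P\ge z+\ell(s,0)$ by the definition of $T$, while $0\le F_P\le(z+\ell(s,0))^+$. This proves (ii) for $F_P$.

Let $\Gamma P(s,z)=\beta\,\E_s[G(s_1)B(s_1,f_P(s_1,z))]$. The map $\Gamma$ sends $\mathcal P$ into itself and preserves order. Set $P_0=\bar P$ and $P_{n+1}=\Gamma P_n$, and write $F_n,f_n$ for $F_{P_n},f_{P_n}$. Then $P_n$ decreases, and $F_n$ increases to a finite limit $F$ for which $F$ and $z-F$ are nondecreasing. Consequently $f_n\downarrow f$ and $P_n\downarrow P\in\mathcal P$, with $f$ and $P$ as in the statement. Since $P\le P_n$, we have $F_P\ge F$. Passing to the limit in $A(s,f_n)\le P_n(s,F_n)\le P_n(s,F)$ gives $F_P\le F$. Hence $F=F_P$. This proves (i)--(iii) and shows that the rule in (iv) is sustainable with rents $R(x_t)$.

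\emph{Optimality.} Let $W_n(\tau;z)$ be the objective \eqref{eq:W} with initial weight $z$, truncated after date $n$, with $U_n$ replaced by $\bar P(s_n)-A_n$. Let $\tau^{(n)}$ be the rule that uses $(F_{n-t},f_{n-t})$ at each date $t\le n$. We claim that $W_n(\tau;z)\le W_n(\tau^{(n)};z)$ for every sustainable $\tau$ and every initial $(s,z)$.

Put $z'=F_n(s,z)$. For $n\ge1$, adding $(e^{z'}-1)U_0\ge0$ to the objective gives
\[
W_n(\tau;z)\le\Big[\frac\beta\delta e^zB_0-e^{z'}A_0\Big]+\delta\,\E_s\big[G(s_1)W_{n-1}(\tau';z')\big],
\]
where $\tau'$ is the continuation of $\tau$. For $\tau^{(n)}$ this is an equality, because its date-0 rent is zero whenever $z'>0$. The bracket is maximized by $T(s,z-z')=f_n(s,z)$. By induction, the last term is at most its value at $\tau^{(n-1)}$, which is the continuation of $\tau^{(n)}$. For $n=0$ the same argument applies with last term $e^{z'}\bar P(s)$. The claim follows.

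The functions $F_n$ are 1-Lipschitz and converge to $F$. Hence, at each date, the weights and transfers of $\tau^{(n)}$ converge pointwise to those of the rule in (iv). By the formula in (iii), so do the rents. All rents lie in $[0,\bar P(s_t)]$, and
\begin{equation}\label{eq:dom}
\E_s\sum_{t\ge0}D_t\bar P(s_t)=\frac\beta\delta\,\E_s\sum_{t\ge1}D_t\bar B(s_t)\le\frac\beta\delta H(s).
\end{equation}
Letting $n\to\infty$ in the claim proves optimality by dominated convergence. The optimum is unique because the sustainable rules form a convex set on which $W$ is strictly concave.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
(i) The debt-limit rule is sustainable and has value at least $(\beta/\delta)e^z\bar B(s)$. Comparing it with the optimum gives the first inequality. The second follows from \eqref{eq:dom}.

(ii) The left side equals $\bar P(s)-A(s,f(x))$, so \eqref{eq:tangent} applies. If $g(x)=0$, then $\bar\tau(s)=f(x)<w^y(s)$, and the inequality forces $g(x_1)=0$ almost surely.

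(iii) The convergence follows from (i). The lower bound follows from Lemma~\ref{lem:policy}(ii) and $f\le\bar\tau$. For $z\ge K$, monotonicity of $f$ gives $F(s,z)\le(z+\xi_K(s))^+$, which implies the upper bound. For $z<K$, use $F(s,z)\le F(s,K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
(i) By monotone convergence, choose $K$ with $\int\xi_K\,d\varpi<0$. By the ergodic theorem,
\[
Y_t=K+\sup_{i\le t}\sum_{j=i+1}^t\xi_K(s_j)
\]
is finite almost surely, where the empty sum is zero. It satisfies $Y_t-K=(Y_{t-1}-K+\xi_K(s_t))^+$, so $F(s_t,Y_{t-1})\le Y_t$ by \eqref{eq:sandwich}. Let $Z^n_t$ be the weight at date $t$ obtained from the weight $Y_{t-n}$ at date $t-n$. Then $Z_t^n$ decreases in $n$ to a limit $\hat z_t$. By continuity, $\hat z_t=F(s_t,\hat z_{t-1})$. The process $\hat x_t=(s_t,\hat z_{t-1})$ is stationary and ergodic. Since $\hat z_{t-1}$ depends only on past shocks, it is a Markov chain with the optimal transition law.

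\emph{Resets.} Suppose $g(\hat x_0)=0$ with positive probability. On that event, Lemma~\ref{lem:space}(ii) gives $f(\hat x_t)=\bar\tau(s_t)>0$ for all $t\ge0$. Lemma~\ref{lem:policy}(ii) then gives $\hat z_t=\hat z_{-1}+S_t\to-\infty$, which is impossible. Thus $\phi(g>0)=1$. If $R(\hat x_t)=0$ almost surely for all $t$, then Lemma~\ref{lem:space}(i) would give $g(\hat x_0)=0$. Thus $\phi(R>0)>0$.

\emph{Coupling.} Since $R$ is continuous in $z$, there is an $n$ such that $R(s_0,Z^{n-1}_{-1})>0$, and hence $Z^n_0=0$, with positive probability. By ergodicity, almost surely $Z_t^n=0$ for infinitely many $t>0$. For any $z_{-1}$, iterating \eqref{eq:sandwich} gives
\[
z_t\le\max\Big\{K+z_{-1}+\sum_{j=0}^t\xi_K(s_j),\;Y_t\Big\}.
\]
The sum tends to $-\infty$, so $z_t\le Y_t$ for all large $t$. At a sufficiently late date with $Z^n_t=0$, monotonicity gives $z_t=\hat z_t=0$. The two paths coincide from then on. The exceptional null set does not depend on $z_{-1}$. By the ergodic theorem, the frequency of resets tends to $\phi(R>0)$.

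The coupling gives convergence to $\phi$ in total variation from every initial law with marginal $\varpi$, and therefore uniqueness. Finally, suppose that from a fixed $s_0$ the law of $s_m$ is within $\varepsilon$ of $\varpi$. Replacing that law by $\varpi$, while keeping the conditional law of $z_{m-1}$ given $s_m$, moves the law of $x_m$ by at most $\varepsilon$. Hence the distance from the law of $x_t$ to $\phi$ has limit superior at most $\varepsilon$, and $\varepsilon$ is arbitrary.

(ii) Here $\xi$ is integrable, so $\bar\tau<w^y$ almost everywhere. For $n\le\infty$, let $\mathcal E^n_t$ be the event that $\sum_{j=i}^t\xi(s_j)<0$ for all integers $i$ with $t-n\le i\le t$. A reset at $t$ implies $g_t>0$ by Lemma~\ref{lem:space}(ii), so $\ell(s_t,\tau_t)>\xi(s_t)$. Therefore
\[
0=z_t>z_{t-1}+\xi(s_t)\ge\sum_{j=i}^t\xi(s_j)\qquad\text{for }0\le i\le t .
\]
That is, a reset at $t$ implies $\mathcal E^t_t$.

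We claim that $\Pr(\mathcal E_0^\infty)=0$. Otherwise, the dates at which $\mathcal E^\infty_t$ occurs divide $\mathbb Z$ into finite blocks, each ending at such a date, and $\xi$ has a negative sum over every block. For some $\varepsilon>0$, the dates that end a block with sum below $-\varepsilon$ have positive frequency, by the ergodic theorem. This gives $\Delta<0$, a contradiction.

Thus $\Pr(\mathcal E_0^n)\downarrow0$. The upper frequency of resets is at most $\Pr(\mathcal E^n_0)$ for each $n$, so it is zero. By stationarity and Lemma~\ref{lem:space}(i),
\[
\E U_t\le\E\big[\bar P(s_0)\mathbf 1(\mathcal E^t_0)\big],\qquad
\E g_t\le\frac\delta\beta\,\E\sum_{j\ge0}D_j\bar P(s_j)\mathbf 1(\mathcal E^{t+j}_j).
\]
Both bounds tend to zero by dominated convergence, using \eqref{eq:dom} and the integrability of $H$.

(iii) By \eqref{eq:sandwich}, $z_t\ge S_t$, so $\liminf z_t/t\ge\Delta>0$ and resets stop. For each $K$, eventually $z_t-z_{t-1}\le\xi_K(s_t)$, so $\limsup z_t/t\le\int\xi_K\,d\varpi$. Let $K\to\infty$. The last claim follows from $g_t\le e^{-z_{t-1}}H(s_t)$, since integrability gives $H(s_t)/t\to0$ almost surely.
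\end{proof}

The remaining proofs concern finite $\cS$. The letters $c$ and $C$ denote positive constants that may change from line to line. Three facts are used.

\begin{enumerate}
\item[(a)] \emph{If some cycle is negative, then $g>0$ everywhere, and from every state some finite path of positive probability leads to a reset.} Indeed, if $g(s,z)=0$, then $z_t=z+S_t$ along every path, which is impossible on a path that repeats the negative cycle. The second claim follows from Lemma~\ref{lem:space}(i). A negative cycle exists whenever $\liminf S_t=-\infty$.

\item[(b)] If $\delta^c>0$, then $\ell(s,\cdot)$ is Lipschitz on $[0,\bar\tau(s)]$, where $B(s,\cdot)$ has slope bounded away from zero. Lemma~\ref{lem:space}(i) then gives $0\le\xi_K-\xi\le Ce^{-K}$, and so
\begin{equation}\label{eq:asym}
F(s,z)=z+\xi(s)+O(e^{-z})\qquad\text{as }z\to\infty .
\end{equation}

\item[(c)] Suppose an irreducible aperiodic chain has a small set $\mathcal C$ and a finite function $V\ge1$ with $\Pi V\le\lambda V+b\mathbf 1_{\mathcal C}$, where $\lambda<1$ and $b<\infty$. Then its invariant probability $\phi$ satisfies $\int V\,d\phi<\infty$ and $\|\Pi^t(x,\cdot)-\phi\|_{TV}\le CV(x)\rho^t$ for some $\rho<1$ (Meyn and Tweedie 2009, Theorems~14.3.7 and~15.0.1).
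\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
(i) Choose $K$ with $\int\xi_K\,d\varpi<0$. The Perron root $\lambda$ of $[e^{k\xi_K(s)}\pi(s,r)]$ equals one at $k=0$, with derivative $\int\xi_K\,d\varpi$. Fix a small $k>0$ at which $\lambda<1$, with right eigenvector $h\ge1$, and let $V(s,z)=h(s)e^{kz}$. For large $z$ we have $F(s,z)\le z+\xi_K(s)$, so $\Pi V\le\lambda V$. Elsewhere $\Pi V$ is bounded.

Every set $\mathcal C=\{z\le K'\}$ is small. To see this, take $m$ such that $\pi^m$ and $\pi^{m+1}$ are positive, fix a state $s^\circ$, and let $K''=K'+(m+1)\max_s\ell(s,0)^+$. By (a), a path of some length $n$ leads from $(s^\circ,K'')$ through a reset to a state $x^\circ=(r^\circ,0)$. By monotonicity, the same path leads to $x^\circ$ from $(s^\circ,z)$ for every $z\le K''$. Hence $\Pi^{m+n}(x,\{x^\circ\})$ and $\Pi^{m+n+1}(x,\{x^\circ\})$ are bounded away from zero on $\mathcal C$. For large $K'$, the drift inequality ensures that $\mathcal C$ is reached from every state. The chain is therefore irreducible and aperiodic, and (c) applies. The set $E$ of states accessible from $x^\circ$ is countable, absorbing and communicating, so it carries $\phi$. The return-time formula is Kac's theorem.

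Now let $\pi>0$, so that $(s,0)\in E$ for every $s$. Also $P(s,0)>0$ for every $s$. Otherwise $f(r,0)=0$ for all $r$, so $P(r,0)=0$ for all $r$ and $R\equiv0$, contrary to Proposition~\ref{prop:main}(i). If the first best is not sustainable, then $F(s,0)>0$ for some $s$. Fix this $s$ and let $a_0=0$, $a_{n+1}=F(s,a_n)$ and $b_n=f(s,a_n)$. Both sequences are nondecreasing, and $(s,a_n)\in E$. Since $a_{n+1}>0$, we have $A(s,b_n)=P(s,a_{n+1})>0$. Thus $b_n>0$ and $a_{n+1}-a_n=\ell(s,b_n)$.

If $a_{n+1}=a_n$ for some $n\ge1$, then $b_n=b_{n-1}$ and hence $a_n=a_{n-1}$. Repeating this contradicts $a_1>0$, so $a_n$ is strictly increasing. If $b_n$ were eventually constant, then $a_n\to\infty$, and the constant would be $\bar\tau(s)$, contrary to (a). So $b_n$ takes infinitely many values.

(ii) The process $z_t-S_t$ has increments at least $\ell(s_t,\tau_t)-\xi(s_t)\ge0$. If every cycle is null, then $S_t$ is bounded. So either $z_t\to\infty$ or these increments tend to zero, and in both cases $g_t\to0$.

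Suppose some cycle is not null. Since $\Delta=0$, the equation $h_1=\xi+\pi h_1$ has a solution. Then $S_t$ differs by a bounded amount from the martingale with increments $h_1(s_{t+1})-\pi h_1(s_t)$. Let $v(s_t)$ be their conditional variance and $\sigma^2=\int v\,d\varpi$. If $\sigma=0$, then $S_t$ is bounded along every path and all cycles are null. Thus $\sigma>0$, and the martingale does not converge, because some transition with a nonzero increment occurs infinitely often. A martingale with bounded increments either converges or is unbounded in both directions (Durrett 2019, Theorem~4.3.1). Hence $\limsup S_t=\infty$ and $\liminf S_t=-\infty$, and (a) applies.

Let $h_2$ solve $h_2=v-\sigma^2+\pi h_2$. For large $z$, put
\[
p=z+h_1(s),\qquad V(s,z)=\log p-\frac{h_2(s)}{2p^2}.
\]
By \eqref{eq:asym}, the increment of $p$ is the martingale increment plus $O(e^{-z})$. A Taylor expansion gives
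\[
\Pi V-V=-\frac{v+\pi h_2-h_2}{2p^2}+O(p^{-3})=-\frac{\sigma^2}{2p^2}+O(p^{-3}).
\]
For large $K$, therefore, $V(x_t)$ stopped on entering $\{z\le K\}$ is a nonnegative supermartingale, and so is almost surely bounded. But $z_t\ge S_t$ is unbounded. It follows that the chain enters $\{z\le K\}$ almost surely from every state, and so it does so infinitely often.

Apply (a) at the finitely many states $(s,K)$, and use that $R$ is nonincreasing in $z$. There are $n$ and $\varepsilon>0$ such that, from every state with $z\le K$, a rent of at least $\varepsilon$ occurs within $n$ periods with probability at least $\varepsilon$. By the strong Markov property such rents occur infinitely often, and Lemma~\ref{lem:space}(ii) gives $\limsup g_t>0$.

Finally, let $L_{-1}=z_{-1}$ and $L_t=(L_{t-1}+\xi(s_t))^+$. By \eqref{eq:sandwich} and (b), $L_t\le z_t\le L_t+K+C(t+1)e^{-K}$ for every $K\ge0$. Take $K=\log(t+1)$. Since $L_t$ is within a constant of $S_t-\min_{j\le t}S_j$, the martingale functional central limit theorem shows that $z_t/\sqrt t$ converges in law to $\sigma$ times reflected Brownian motion at time one.
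\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
(i) Starting from $(s,z)$, let $\zeta=\inf\{t\ge0:z+S_t\le0\}$. There are no resets before $\zeta$, so Lemma~\ref{lem:space}(i) and \eqref{eq:dom} give
\begin{equation}\label{eq:hit}
g(s,z)\le Ce^{-z}\,\E_s[D_\zeta\mathbf 1(\zeta<\infty)].
\end{equation}
If no cycle is negative, then $S_t$ is uniformly bounded below, and $\zeta=\infty$ for large $z$.

Suppose there is a negative cycle. Finiteness of $H$ gives $N(1)<1$. The function $\log N$ is convex and tends to infinity as $k\to\infty$, because the Perron root is at least the geometric mean of the entries along any cycle. So $\kappa$ exists and is unique, and $N>1$ beyond it. Let $\psi_k>0$ be a right eigenvector for $N(k)$. With $S_{-1}=0$, the process $D_te^{(1-\kappa)S_{t-1}}\psi_\kappa(s_t)$ is a positive martingale. At $\zeta$ it is at least $cD_\zeta e^{(\kappa-1)z}$. Optional stopping and \eqref{eq:hit} give $g\le Ce^{-\kappa z}$.

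For the lower bound, define $\mathcal Q\Phi(x)=\delta e^{\xi(s)}\,\E_x[G(s_1)\Phi(x_1)]$. Lemma~\ref{lem:space}(ii) gives $\mathcal Qg\le g$, and \eqref{eq:strict} gives $\mathcal Q\bar B\le\rho\bar B$ for some $\rho<1$. For $\Phi_k(s,z)=\psi_k(s)e^{-kz}$, \eqref{eq:asym} gives
\[
\mathcal Q\Phi_k=N(k)\Phi_k\,(1+O(e^{-z})).
\]
Since $N(\kappa+1/2)>1$, the function $\Phi=\Phi_\kappa+\Phi_{\kappa+1/2}$ satisfies $\mathcal Q\Phi\ge\Phi$ for $z$ above some $K$. By (a) and continuity, choose $c>0$ with $c\Phi\le g$ for $z\le K$. Let $\eta=\sup\,(c\Phi-g)^+/\bar B<\infty$. For $z>K$,
\[
c\Phi-g\le\mathcal Q(c\Phi-g)\le\rho\eta\bar B .
\]
Hence $\eta\le\rho\eta$, so $\eta=0$ and $g\ge c\Phi$.

(ii) If every cycle is negative, then the same is true for $\xi_K$ when $K$ is large. Then $Y_t$, and hence $\hat z_t$, is bounded, and the claim follows from (i).

Suppose some cycle is positive. The convex function $\log M$ vanishes at zero, has slope $\Delta<0$ there, and tends to infinity. So $\theta$ exists and is unique. By (i), it suffices to prove that $\phi(z>a)\asymp e^{-\theta a}$ for large $a$.

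For the lower bound, \eqref{eq:sandwich} gives $\hat z_{-1}\ge\sup_n\tilde S_n$, where $\tilde S_n=\sum_{j=1}^n\xi(s_{-j})$. The time-reversed chain has the same function $M$. Let $\tilde h>0$ be its right eigenvector for $M(\theta)=1$. The martingale $e^{\theta\tilde S_n}\tilde h(s_{-n-1})$ tends to zero almost surely. Stopped when $\tilde S_n$ first exceeds $a$, it is bounded by $Ce^{\theta a}$. Therefore $\Pr(\sup_n\tilde S_n>a)\ge ce^{-\theta a}$.

For the upper bound, let $V_k(s,z)=\chi_k(s)e^{kz}$, where $\chi_k\ge1$ is a right eigenvector for $M(k)$. By \eqref{eq:asym}, $\Pi V_k=M(k)V_k(1+O(e^{-z}))$. Fix $k$ with $(\theta-1)^+<k<\theta$, so that $M(k)<1$. There are $K$ and $\lambda<1$ such that, for $z>K$,
\[
\Pi V_k\le\lambda V_k,\qquad\Pi(V_\theta+V_k)\le V_\theta+V_k .
\]
By (c), $V_k$ is $\phi$-integrable. For $a\ge K$, let $J=\min\{V_\theta+V_k,\;e^{(\theta-k)a}V_k\}$. Then $\Pi J\le J$ for $z>K$, and $\Pi J\le C$ for $z\le K$, with $C$ independent of $a$. There is a constant $a_0\ge0$, independent of $a$, such that $J=e^{(\theta-k)a}V_k\ge e^{\theta a}$ for $z>a+a_0$. On that set, $\Pi J\le\lambda J$. Therefore
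\[
0=\int(\Pi J-J)\,d\phi\le C-(1-\lambda)e^{\theta a}\phi(z>a+a_0).
\]

(iii) Combine (i) with $z_t/t\to\Delta$ from Proposition~\ref{prop:main}(iii).
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Aiyagari, S. R., and D. Peled. 1991. ``Dominant Root Characterization of Pareto Optimality and the Existence of Optimal Equilibria in Stochastic Overlapping Generations Models.'' \emph{Journal of Economic Theory} 54: 69--83.

Asmussen, S. 2003. \emph{Applied Probability and Queues}. 2nd ed. Springer.

Borovkov, A. A., and S. G. Foss. 1992. ``Stochastically Recursive Sequences and Their Generalizations.'' \emph{Siberian Advances in Mathematics} 2: 16--81.

Coleman, W. J. 1990. ``Solving the Stochastic Growth Model by Policy-Function Iteration.'' \emph{Journal of Business and Economic Statistics} 8: 27--29.

Durrett, R. 2019. \emph{Probability: Theory and Examples}. 5th ed. Cambridge University Press.

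Farhi, E., and I. Werning. 2007. ``Inequality and Social Discounting.'' \emph{Journal of Political Economy} 115: 365--402.

Foss, S., V. Shneer, J. P. Thomas, and T. Worrall. 2018. ``Stochastic Stability of Monotone Economies in Regenerative Environments.'' \emph{Journal of Economic Theory} 173: 334--360. arXiv:1409.2286.

Kocherlakota, N. R. 1996. ``Implications of Efficient Risk Sharing without Commitment.'' \emph{Review of Economic Studies} 63: 595--609.

Lamperti, J. 1960. ``Criteria for the Recurrence or Transience of Stochastic Process. I.'' \emph{Journal of Mathematical Analysis and Applications} 1: 314--330.

Lancia, F., A. Russo, and T. Worrall. 2020. ``Optimal Sustainable Intergenerational Insurance.'' CEPR Discussion Paper 15540, revised December 2021.

Lancia, F., A. Russo, and T. Worrall. 2024. ``Intergenerational Insurance.'' \emph{Journal of Political Economy}. doi:10.1086/730206. arXiv:2404.10090.

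Lindley, D. V. 1952. ``The Theory of Queues with a Single Server.'' \emph{Proceedings of the Cambridge Philosophical Society} 48: 277--289.

Loynes, R. M. 1962. ``The Stability of a Queue with Non-independent Inter-arrival and Service Times.'' \emph{Proceedings of the Cambridge Philosophical Society} 58: 497--520.

Marcet, A., and R. Marimon. 2019. ``Recursive Contracts.'' \emph{Econometrica} 87: 1589--1631.

Meyn, S., and R. L. Tweedie. 2009. \emph{Markov Chains and Stochastic Stability}. 2nd ed. Cambridge University Press.

Thomas, J., and T. Worrall. 1988. ``Self-Enforcing Wage Contracts.'' \emph{Review of Economic Studies} 55: 541--554.

Thomas, J., and T. Worrall. 1994. ``Foreign Direct Investment and the Risk of Expropriation.'' \emph{Review of Economic Studies} 61: 81--108.

\endgroup
\end{document}
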